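# Shielded Spinor Condensates of Rotating Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the two microwave fields now used to condense polar molecules can also turn them into a spinor gas. If the Larmor frequency of a quadrupolar nucleus equals the beat frequency of the microwaves, the electric dipole-dipole interaction resonantly trades one nuclear spin flip for two units of orbital angular momentum. We obtain this coupling in closed form for pseudospins $F=1/2$, $1$, and $3/2$, and prove that every spin channel stays shielded: the loss is asymptotically smaller than any power of the expansion parameter. We then prove that the three-dimensional mean-field ground state carries vortices of charges $2,4,\dots,4F$ at weak coupling. In the Thomas-Fermi limit we find its spin texture exactly, with every component macroscopically occupied. For the microwave settings of an existing NaRb experiment, the coupling is about twenty times the measured loss coefficient.

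*Introduction.*—Deng and Yi [1] proposed a pseudospin-1/2 condensate of polar molecules whose dipole-dipole interaction (DDI) converts rotational into orbital angular momentum. Their quasi-two-dimensional numerics gave ground states with doubly quantized vortices, whereas in atomic dipolar spinor condensates the windings of neighboring components differ by one [2]. Related couplings appear in Refs. [3]. The molecules in that proposal are not shielded, however. At a density of $10^{13}\,{\rm cm}^{-3}$ the dipolar energy is at most 27 Hz, while a typical unshielded loss coefficient of $10^{-10}\,{\rm cm^3/s}$ allows a lifetime of about 1 ms.

Microwave shielding [4], in its two-field version [5], has since produced single-component condensates of NaCs [6] and NaRb [7]. Several shielded multicomponent gases have been proposed. Nuclear spin states give nearly SU($N$)-symmetric interactions [8], vibrational states give tunable mixtures [9,10], and tightly confined layers allow spin-exchange collisions [11]. The interactions used in all of these conserve the magnetization. A process of second order, involving both the DDI and the nuclear quadrupole coupling, does change it. Mukherjee and Hutson identified this process as a source of inelastic collisions under static-field shielding [12].

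In this Letter, we make that process resonant and coherent. Restoring a dipolar resonance with an oscillating field is an idea known for atoms [13]. Here the shielding fields supply the oscillation, and they also supply an extra unit of angular momentum. To our knowledge, this is the first shielded molecular gas with a resonant coupling between spin and orbital angular momentum. It extends the double-quantum coupling of Ref. [1] to higher spin, and its vortex phases can be established analytically in three dimensions. Derivations and proofs are in the Supplemental material.

*Model.*—We set $\hbar=1$ and consider $\mathcal N$ bosonic $^1\Sigma$ molecules of mass $m$ and dipole moment $d$ in the trap $U_{\rm opt}=m\omega_\perp^2(x^2+y^2+\gamma^2z^2)/2$. We keep the rotational states $|0,0\rangle$ and $|1,q\rangle$, $q=0,\pm1$, and use the rotating-wave approximation. A $\sigma^+$ and a $\pi$ field drive the rotational transition with Rabi frequencies $\Omega_{\sigma,\pi}$ and blue detunings $\Delta_{\sigma,\pi}$. Their beat frequency is $\omega_b=\Delta_\pi-\Delta_\sigma>0$.

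One nucleus has half-integer spin $I\ge3/2$, Zeeman energy $\omega_nI_z$, and quadrupole coupling

$$\chi=\frac{3\,eQq}{20I(2I-1)} .$$

The magnetic field is oriented so that $\omega_n>0$. The other nucleus is a spectator (see Sec. B).

The molecules occupy the highest dressed state,

$$|+\rangle=u|0,0\rangle+v_1|1,1\rangle+v_0|1,0\rangle,$$

whose light shift is $E$. With $\Gamma=E+\Delta_\pi$ and $\Gamma_q=\Gamma-q\omega_b$, the amplitudes are $v_1=u\Omega_\sigma/2\Gamma_1$ and $v_0=u\Omega_\pi/2\Gamma$. Our working point is

$$v_1=\sqrt2\,v_0\equiv\sqrt2\,v,\qquad \omega_n=\omega_b,\qquad \Gamma>3\omega_b. \tag{1}$$

The first condition is the known compensation point of the DDI [5]. It also cancels the first-order quadrupole shift.

The second condition is the new one. A molecule can now raise its nuclear projection $M$ by one at no energy cost, provided that a $\pi$ photon is absorbed and a $\sigma^+$ photon is emitted. The nucleus and the field then each gain one unit of angular momentum. An isolated molecule cannot provide these two units, but the relative motion of a pair can.

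The natural length and expansion parameter are

$$r_0=(mg^2/\Gamma)^{1/4},\qquad \eta=\frac{g}{\Gamma r_0^3},\qquad g=\frac{d^2}{12\pi\epsilon_0}.$$

The kinetic energy on the scale $r_0$ is $\eta^2\Gamma$. We take $\chi=O(\eta\Gamma)$ and allow a small imbalance $\nu=v_1^2-2v_0^2=O(\eta)$. At order $\eta^2\Gamma$ the Hamiltonian is

$$
\begin{aligned}
H_{\rm eff}={}&\sum_i\Big[\frac{\mathbf p_i^2}{2m}+U_{\rm opt}(\mathbf r_i)+\hat\delta_i\Big]+U_{\rm sh}
+\sum_{i\ne j}\frac{P_2(\cos\theta_{ij})}{r_{ij}^3}\,(\nu gu^2-C_0Z_i)\\
&+C_2\sum_{i\ne j}\frac{\sin^2\theta_{ij}}{r_{ij}^3}\big(e^{-2i\varphi_{ij}}S_{+,i}+{\rm h.c.}\big).
\end{aligned}\tag{2}
$$

Here $(r_{ij},\theta_{ij},\varphi_{ij})$ are the spherical coordinates of $\mathbf r_i-\mathbf r_j$, $Z=I_z^2-\mathbf I^2/3$, $S_+=-\{I_z,I_+\}$, and

$$C_2=\frac{3g\chi u^2v^2}{2\Gamma_1},\qquad C_0=4g\chi u^2v^2\Big(\frac1{\Gamma_1}+\frac2\Gamma\Big).\tag{3}$$

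The level matrix $\hat\delta=(\omega_n-\omega_b)I_z-\nu\chi Z+O(\chi^2/\Gamma)$ is diagonal in $M$. The shield $U_{\rm sh}$ contains two- and three-body terms and is independent of the spins. In every configuration it obeys

$$U_{\rm sh}\ge\frac{63\,g^2u^4v^4}{8\,\Gamma_{-1}}\sum_{i<j}\frac1{r_{ij}^6}.\tag{4}$$

The Hamiltonian (2) conserves $\mathcal J=L_z+2\sum_iI_{z,i}$. Since $S_+$ does not connect $M=-1/2$ to $M=1/2$, the levels with $M<0$ form a closed pseudospin $F=(2I-1)/4$. Labeling them by $j=M+I=0,\dots,2F$, we have

$$b_j\equiv\langle j+1|S_+|j\rangle=(2I-1-2j)\sqrt{(j+1)(2I-j)} .$$

Thus $^{87}$Rb, $^{85}$Rb, and $^{133}$Cs nuclei give $F=1/2$, $1$, and $3/2$. The magnetic field and $\nu$ tune the linear and quadratic level splittings. For $F=1/2$, the last term of Eq. (2) has the form of the rotation-orbit term of Ref. [1], with the total density in place of the spin-up density.

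A repulsive potential does not by itself exclude inelastic loss, so we also control the exact dynamics. We let $\eta\to0$ with $\mathcal N$, $v$, $\omega_b/\Gamma$, and all parameters of Eq. (2) fixed in the units $r_0$ and $\eta^2\Gamma$. We assume that no nonempty sum of at most $\mathcal N$ dressed-state gaps is an integer multiple of $\omega_b$. This excludes only isolated values of $\omega_b/\Gamma$. At separations below $(g/\Gamma)^{1/3}$ we allow any dynamics that does not increase the norm, including complete absorption.

**Result 1.** *Let $\phi$ be a normalized state of molecules in $|+\rangle$, with definite $\mathcal J$ and any spin content. Let it be smooth and vanish rapidly, with its derivatives, at infinity and at coincident positions. Fix $\tau>0$ and a positive integer $l$. There is an initial state $\phi+O(\eta)$ whose exact evolution has the following properties for $t\le\tau/(\eta^2\Gamma)$. In the rotating frame it equals $e^{-iH_{\rm eff}t}\phi+O(\eta)$, up to a phase. The probability of absorption, or of a total kinetic energy above $\eta\Gamma$, is $O(\eta^l)$.*

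Collisions that change the dressed state or $\mathcal J$ release an energy of order $\Gamma$, so the last bound covers them. The spin dynamics is of order one on the same time scale.

Pairs might still recombine into a bound state of Eq. (2). Let $C_3/r^3$ bound the norm of the $1/r^3$ terms for one pair. In free space there is no two-body state below the lowest threshold if

$$mC_3\le(21u^4v^2/4)^{1/4}\,r_0.\tag{5}$$

For $I=3/2$ and $\nu=0$, one can take $C_3=2|C_0|$.

*Quantum phases.*—As in Ref. [1], we describe the condensate by mean-field theory. We represent the shield by a spin-independent scattering length $a_s>0$. Lengths are measured in units of the Thomas-Fermi radius $R=[15\gamma a_s\mathcal N/(m\omega_\perp)^2]^{1/5}$, and energies in units of $1/(2mR^2)$. For $\psi=(\psi_0,\dots,\psi_{2F})$ with $n=\psi^\dagger\psi$ and $\int n=1$, the energy per molecule is, up to a constant,

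$$\mathcal F=\int\Big[|\nabla\psi|^2+G\big(\tfrac12n^2-pn\big)+\psi^\dagger\big(\hat\delta+\Lambda\mathcal W[n]\big)\psi\Big],\tag{6}$$

where

$$
\begin{gathered}
G=\frac{8\pi a_s\mathcal N}{R},\qquad \Lambda=\frac{2m|C_2|\mathcal N}{R},\qquad p=\frac{15\gamma}{8\pi}(1-\rho^2-\gamma^2z^2),\\
\mathcal W[n]=A\,w_0[n]+\big(w_2[n]S_++{\rm h.c.}\big).
\end{gathered}
$$

Here $\rho^2=x^2+y^2$, and $w_0[n]$ and $w_2[n]$ are the convolutions of $n$ with $P_2(\cos\theta)/r^3$ and $\sin^2\theta\,e^{-2i\varphi}/r^3$. The matrix $A=(\nu gu^2-C_0Z)/|C_2|$ is diagonal. The sign of $C_2$ has been absorbed by $\psi_j\to(-1)^j\psi_j$.

A ground state exists when $\Lambda/G$ is small. The next two results hold for every $F$, every aspect ratio $\gamma$, and every real diagonal $A$. They assume nothing about the shape of $\psi$.

**Result 2.** *Fix $G>0$ and levels with $\delta_0<\delta_j$ for $j\ge1$. For small $\Lambda>0$, the ground state is unique up to a phase and has the form*

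$$\psi_j=f_j(\rho,z)\,e^{-2ij\varphi},\qquad f_j\not\equiv0,\qquad j=0,\dots,2F.\tag{7}$$

A spin-1 condensate thus contains a quadruply quantized vortex, and a spin-3/2 condensate contains one of charge six. In this regime the vortex components are weakly populated.

To reach macroscopic populations, write $\hat\delta=\Lambda\hat\delta'$ with any fixed diagonal $\hat\delta'$, and let $p_+=\max(p,0)$. Inside the cloud, the local spin Hamiltonian $\mathsf H=\hat\delta'+\mathcal W[p_+]$ is

$$
\begin{gathered}
\mathsf H=\hat\delta'+A\,w_0[p_+]+c_\gamma\big[(x-iy)^2S_++{\rm h.c.}\big],\\
c_\gamma=\frac{5\gamma}2\int_0^\infty\frac{ds}{(1+s)^3\sqrt{1+\gamma^2s}},
\end{gathered}\tag{8}
$$

and $w_0[p_+]$ is affine in $\rho^2$ and $z^2$. In a spherical trap, $c_1=1$ and $w_0[p_+]=z^2-\rho^2/2$.

For $\rho>0$, a diagonal phase change makes $\mathsf H$ a real tridiagonal matrix with negative off-diagonal entries. By the Perron-Frobenius theorem its lowest eigenvalue is simple, with unit eigenvector

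$$\zeta_j=(-1)^ja_j(\rho,z)\,e^{-2ij\varphi},\qquad a_j>0.\tag{9}$$

For $F=1/2$, for example, $a_1^2=\frac12\big[1-D/(D^2+48c_\gamma^2\rho^4)^{1/2}\big]$, where $D=\mathsf H_{11}-\mathsf H_{00}$.

**Result 3.** *Let $\Lambda\to\infty$ and $\Lambda/G\to0$. For every choice of ground states, $\psi\psi^\dagger\to p_+\zeta\zeta^\dagger$ in $L^1$. In particular, the populations obey*

$$\mathcal N_j/\mathcal N\to\int p_+a_j^2>0.$$

*Suppose also that $\Lambda/G^{2/3}\to0$. Among the circles about the $z$ axis inside the cloud, all but a vanishing volume fraction then have the following property. No component vanishes on the circle, and the winding numbers satisfy $\ell_j=\ell_0-2j$.*

The extreme components therefore differ by $4F$ circulation quanta, whatever the detunings $\hat\delta'$. Result 3 does not determine the common offset $\ell_0$.

*Experimental feasibility.*—The NaRb condensate of Ref. [7] used $(\Omega_\sigma,\Delta_\sigma,\Omega_\pi,\Delta_\pi)=2\pi\times(12.97,12,11.5,16)$ MHz. These settings lie almost at the compensation point. They give $\Gamma\simeq2\pi\times20.2$ MHz, $\omega_b=2\pi\times4$ MHz, and $v^2\simeq0.065$. The resonance in Eq. (1) then requires a magnetic field of about 2.9 kG.

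With $d=3.2$ D and $|eQq|\simeq2\pi\times3.0$ MHz for $^{87}$Rb [14], we obtain $r_0\simeq110$ nm, $\eta\simeq0.02$, and $|\chi|\simeq0.4\,\eta\Gamma$. The spin-flip coupling is

$$b_0|C_2|\simeq8\times10^{-12}\ {\rm cm^3/s},$$

or 13 Hz at $10^{13}\,{\rm cm}^{-3}$. This matches the largest coupling considered in Ref. [1]. It is about twenty times the loss coefficient $3.5\times10^{-13}\,{\rm cm^3/s}$ measured in the single-component condensate [7]. At $\nu=0$ the two sides of Eq. (5) are about 1100 and 1400 Bohr radii, so the condition holds.

The main difficulty is field control. A 1 Hz change of the level splitting corresponds to 0.7 mG, or to a relative change of about $10^{-5}$ in $\Omega_\sigma/\Omega_\pi$. A relative $\sigma^-$ amplitude $\xi$ in the circular field drives the spin directly, with matrix element $\xi\times34$ kHz. It must be kept below about $10^{-4}$, far beyond the purity reported in Ref. [7], or be canceled by a radio-frequency field locked to the beat note. Result 3 also calls for condensates much larger than the present ones. Finally, Result 1 is asymptotic, and a loss coefficient for the spinor gas at finite $\eta$ would require a coupled-channel calculation.

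*Conclusions.*—One resonance condition turns a doubly shielded molecular gas into a spinor gas in which each spin flip transfers two units of orbital angular momentum. The shield protects all spin channels. The mean-field ground states have vortices of charge up to $4F$ at weak coupling and an explicit spin texture in the Thomas-Fermi limit.

---

## Supplemental material

### A. Dressed states and hyperfine coupling

Let $|a\rangle$, $a=x,y,z$, be the Cartesian states of the rotational level $N=1$, and let $\Pi_1$ project onto that level. We use $|1,q\rangle=\sum_a(\mathbf e_q)_a|a\rangle$ with $\mathbf e_0=\hat{\mathbf z}$ and $\mathbf e_{\pm1}=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$.

We pass to the frame generated by $\omega_\pi\Pi_1-\omega_b(N_z+I_z+L_z)$, summed over the molecules, where $\omega_\pi$ is the frequency of the $\pi$ field. Both drives become static. The trap, the rotating-wave DDI, and the hyperfine coupling commute with the generator. The rotor Hamiltonian becomes

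$$h=-\Delta_\pi\Pi_1+\omega_bN_z+\tfrac12\big[(\Omega_\sigma|1,1\rangle+\Omega_\pi|1,0\rangle)\langle0,0|+{\rm h.c.}\big].$$

Set $v_{-1}=0$. Comparing matrix elements and using $h|+\rangle=E|+\rangle$ gives

$$E-h=\sum_q\Gamma_q|\alpha_q\rangle\langle\alpha_q|,\qquad|\alpha_q\rangle=|1,q\rangle-\frac{v_q}{u}|0,0\rangle .$$

The Gram matrix of the $|\alpha_q\rangle$ has eigenvalues $1,1,u^{-2}$. Their dual basis is $\Pi|1,q\rangle$, where $\Pi=1-|+\rangle\langle+|$. Hence, on the range of $\Pi$,

$$\Gamma_1\le E-h\le\frac{\Gamma_{-1}}{u^2},\qquad(E-h)^{-1}=\sum_q\frac{\Pi|1,q\rangle\langle1,q|\Pi}{\Gamma_q}.\tag{S1}$$

The state $|1,-1\rangle$ is itself an eigenstate, with gap $\Gamma_{-1}$.

The quadrupole interaction is $H_Q=eQq\,[3(\hat{\mathbf n}\cdot\mathbf I)^2-\mathbf I^2]/[4I(2I-1)]$, where $\hat{\mathbf n}$ is the molecular axis. It vanishes in $N=0$. Using $\langle a|n_cn_d|b\rangle=(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/5$, we find

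$$H_Q=\chi\sum_{ab}\big(\{I_a,I_b\}-\tfrac23\mathbf I^2\delta_{ab}\big)|a\rangle\langle b|=\chi\sum_{qq'}Q_{qq'}|1,q\rangle\langle1,q'|.$$

The DDI is

$$V=\sum_{i\ne j}\frac g{r_{ij}^3}\sum_{qq'}T_{qq'}\big(|1,q\rangle\langle0,0|\big)_i\big(|0,0\rangle\langle1,q'|\big)_j,$$

with $T_{qq'}=\delta_{qq'}-3(\hat{\mathbf r}_{ij}\cdot\mathbf e_q)^*(\hat{\mathbf r}_{ij}\cdot\mathbf e_{q'})$. Both matrices are Hermitian, with the following entries.

| $(q,q')$ | $T_{qq'}$ | $Q_{qq'}$ |
|---|---|---|
| $(1,1),\ (-1,-1)$ | $P_2$ | $-Z$ |
| $(0,0)$ | $-2P_2$ | $2Z$ |
| $(0,1),\ (-1,0)$ | $-\frac3{\sqrt2}\sin\theta\cos\theta\,e^{i\varphi}$ | $-S_+/\sqrt2$ |
| $(-1,1)$ | $-\frac32\sin^2\theta\,e^{2i\varphi}$ | $I_+^2$ |

The entry $T_{qq'}$ changes $\mathcal J$ by $k=q'-q$, while $Q_{qq'}$ changes it by $k=2(q'-q)$.

### B. Effective interactions

Take $h$ exactly at the compensation point. Describe the imbalance by a perturbation $h'$, which changes $\Omega_\pi$ by $O(\eta\Gamma)$ and has its mean in $|+\rangle$ subtracted. Let $J$ be the initial value of $\mathcal J$. Up to a constant, the full Hamiltonian is $K=K_0+W+K_2$, where

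$$
\begin{aligned}
K_0&=\sum_i(h_i-E)+\omega_b(\mathcal J-J),\\
W&=V+\sum_i(H_{Q,i}+h_i'),\\
K_2&=\sum_i\big[\mathbf p_i^2/2m+U_{\rm opt}(\mathbf r_i)+(\omega_n-\omega_b)I_{z,i}\big].
\end{aligned}
$$

On the scale $r_0$ these are of order $\Gamma$, $\eta\Gamma$, and $\eta^2\Gamma$. Also, $K_2$ commutes with $K_0$.

By the nonresonance assumption, the kernel of $K_0$ consists of the states with $\mathcal J=J$ and all molecules in $|+\rangle$. Let $P$ project onto it, and put $\mathcal R=-K_0^{-1}(1-P)$. The $k=0$ averages of $V$ and $H_Q$ are both proportional to $v_1^2-2v_0^2$, so $PWP=0$. Section C justifies the resulting second-order Hamiltonian

$$H_{\rm eff}=PK_2P+PW\mathcal RWP.$$

We evaluate it by sorting the intermediate states according to $k$ and to the set of molecules outside $|+\rangle$. The operator $\mathcal R$ preserves both labels.

*No molecule outside $|+\rangle$.* Let $W_k$ be the part of $W$ within this sector that changes $\mathcal J$ by $k$. The contribution is $\sum_{k>0}[W_k,W_{-k}]/(k\omega_b)$. The $W_{\pm1}$ come from $V$ and are scalar functions of position, so they commute. The $W_{\pm2}$ are sums of one-body spin operators and contribute only to $\hat\delta$.

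*Molecule $i$ outside $|+\rangle$.* The amplitude is the projection by $\Pi$ of

$$\sum_{j\ne i}\frac{gu}{r_{ij}^3}\sum_{qq'}T_{qq'}v_{q'}\big(u|1,q\rangle+v_q|0,0\rangle\big)+\chi\sum_{qq'}Q_{qq'}v_{q'}|1,q\rangle+h'|+\rangle .$$

Since $v_{-1}=0$, the dipolar part has $k\in\{-1,0,1,2\}$. It can interfere with the other parts only at $k=0$ and $k=2$.

For $k=0$ the amplitude is $Y_i|t\rangle+h'|+\rangle$, where

$$Y_i=gu^2\sum_{j\ne i}\frac{P_2(\cos\theta_{ij})}{r_{ij}^3}-\chi Z_i,\qquad|t\rangle=v_1|1,1\rangle-2v_0|1,0\rangle.$$

Note that $\langle+|t\rangle=0$. By Eq. (S1), the contribution is

$$2v^2\Big(\frac1{\Gamma_1}+\frac2\Gamma\Big)Y_i^2+\nu Y_i+{\rm const}.$$

Here $\nu=2\langle t|(E-h)^{-1}h'|+\rangle$ is the first-order change of $v_1^2-2v_0^2$. Expanding the square gives $C_0$.

For $k=2$ the dipolar part lies entirely along the eigenstate $|1,-1\rangle$. The total amplitude of this state is

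$$-\frac32gu^2v_1\sum_{j\ne i}\frac{\sin^2\theta_{ij}\,e^{2i\varphi_{ij}}}{r_{ij}^3}-\frac{\chi v_0}{\sqrt2}S_{+,i},$$

and its energy denominator is $\Gamma_{-1}-2\omega_b=\Gamma_1$. The cross term in the squared amplitude is the $C_2$ term of Eq. (2). All remaining terms without $V$ are one-body operators that conserve $M$, and they belong to $\hat\delta$.

*Two molecules outside $|+\rangle$.* Only $V$ reaches these states, so they contribute only to $U_{\rm sh}=PV\mathcal RVP$, which is a spin-independent function of the positions. Every nonzero contribution to $U_{\rm sh}$ has $k\le2$ and at least one molecule outside $|+\rangle$. Its denominator is thus at least $\Gamma-3\omega_b>0$. Discarding contributions therefore gives lower bounds.

The pair amplitude is the projection by $\Pi\otimes\Pi$ of

$$\frac{gu}{r^3}\sum_{qq'}T_{qq'}v_{q'}\big(|1,q\rangle|0,0\rangle+|0,0\rangle|1,q\rangle\big).$$

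To bound its norm, keep the $k=0$ part and the $q=-1$ parts with $k=1,2$. The vectors $|t\rangle$, $|1,-1\rangle$, and $\Pi|0,0\rangle$ are orthogonal, with squared norms $6v^2$, $1$, and $3v^2$. The retained squared norm is therefore $6g^2u^2v^4X(\theta)/r^6$, where

$$X=6P_2^2+\tfrac92\sin^2\theta=\tfrac{21}8+\tfrac{27}2\big(\sin^2\theta-\tfrac12\big)^2 .$$

By Eq. (S1), the denominators with $k\ge0$ are at most $2\Gamma_{-1}/u^2$. Different pairs give orthogonal intermediate states, and Eq. (4) follows.

*Absence of bound pairs.* For $\mathcal N=2$, keep the same parts of the two single-molecule amplitudes instead. Their denominators are at most $\Gamma$, so

$$U_{\rm sh}\ge\frac{2g^2u^4v^2X}{\Gamma r^6}\ge\frac{C_6}{r^6},\qquad C_6=\frac{21g^2u^4v^2}{4\Gamma}.$$

Measure the energy from the lowest threshold and put $\lambda=mC_3/r$. Hardy's inequality bounds the relative Hamiltonian below by

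$$\frac1{mr^2}\Big[\frac14+\mathbf L^2+\lambda B+\frac{mC_6}{r^4}\Big],$$

where $\|B\|\le1$ and $B$ has zero angular average. Equation (5) says that $mC_6/r^4\ge\lambda^4$, so the bracket is positive for $\lambda\ge1$. For $\lambda\le1$, let $\beta_0$ and $\beta_1$ be the norms of the $s$-wave part and of the remainder. The quadratic form of the bracket is at least $\beta_0^2/4-2\beta_0\beta_1+\beta_1^2\cdot21/4\ge0$ for even partial waves. For odd partial waves, which decouple, $\mathbf L^2\ge2$ suffices.

*The spectator nucleus.* A second nucleus has a different Larmor frequency. We include its Zeeman term in $K_0$, keep it in its lowest Zeeman level, and extend the nonresonance assumption to it. Its quadrupole term interferes with $V$ only when its projection is unchanged. This adds a constant to $Y_i$, which merely shifts $\nu$. The weaker spin-spin and spin-rotation couplings enter at first order and contribute to $\hat\delta$.

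### C. Suppression of loss

We use the units $r_0$ and $\Gamma$ and rescale the operators, so that $K=K_0+\eta W+\eta^2K_2$ with $\eta$-independent coefficients. Write $H=H_{\rm eff}/\eta^2=-\frac12\nabla^2+\mathcal V$, defined by its quadratic form, and introduce the weight

$$w=\Big(1+\sum_ir_i^2+\sum_{i<j}r_{ij}^{-6}\Big)^{1/2}.$$

Below, $c$ and $C$ denote positive constants. Equation (4) and the trap give $\mathcal V\ge cw^2-C$. Moreover, $|\nabla w|\le Cw^{4/3}$, and every derivative of $\mathcal V$ and $W$ is bounded by a power of $w$. Let $\mathcal S$ be the space of smooth functions with $w^s\partial^\alpha\phi\in L^2$ for all $s$ and $\alpha$. This is the class of states meant in Result 1.

We first show that $e^{-iHt}$ preserves $\mathcal S$, by an Agmon estimate [15]. For $\phi$ in the domain of $H$ and $\varpi=\min(w,w_*)^s$, with a constant cutoff $w_*$,

$${\rm Re}\langle\varpi^2\phi,H\phi\rangle\ge\langle\varpi\phi,\mathcal V\varpi\phi\rangle-\tfrac12\big\||\nabla\varpi|\phi\big\|^2\ge\tfrac c2\|w\varpi\phi\|^2-C_s\|\phi\|^2 .$$

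The last step uses $|\nabla\varpi|\le Csw^{1/3}\varpi$. Applying the Cauchy-Schwarz inequality and letting $w_*\to\infty$ gives

$$\|w^{s+1}\phi\|\le C_s\big(\|w^{s-1}H\phi\|+\|\phi\|\big).$$

Suppose $\phi$ lies in the domain of every power of $H$. By iteration, all weighted norms of all $H^k\phi$ are finite. Now apply interior elliptic estimates to $\nabla^2\phi=2(\mathcal V-H)\phi$, on balls of radius $cw^{-1/3}$, where $w$ varies by a bounded factor. By induction they bound all weighted derivatives. Conversely, $H\mathcal S\subset\mathcal S$. Thus $\mathcal S$ is the common domain of the powers of $H$, with equivalent seminorms, and $e^{-iHt}$ acts smoothly on it.

Next, put $t'=\eta^2t$ and seek a solution $\Psi=\sum_\mu\eta^\mu\Psi_\mu(t')$, with $\Psi_\mu=0$ for $\mu<0$. The part of the Schrödinger equation orthogonal to $P$ reads

$$(1-P)\Psi_\mu=\mathcal R\big[W\Psi_{\mu-1}+(K_2-i\partial_{t'})\Psi_{\mu-2}\big].$$

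Because $PWP=0$, its $P$ part at order $\eta^{\mu+2}$ is

$$(i\partial_{t'}-H)P\Psi_\mu=PW\mathcal R\big[W(1-P)\Psi_\mu+(K_2-i\partial_{t'})\Psi_{\mu-1}\big].$$

We solve these recursively, with $P\Psi_0(0)=\phi$ and $P\Psi_\mu(0)=0$ for $\mu\ge1$. In particular, $\Psi_0=e^{-iHt'}\phi$. Each order contains finitely many values of $\mathcal J$, and on each of them $\mathcal R$ is a constant matrix. Duhamel's formula therefore keeps every $\Psi_\mu$ in $\mathcal S$, uniformly for $t'\le\tau$.

Truncate the series at $\mu=l+2$, which leaves a residual $O(\eta^{l+3})$. Multiply it by a smooth cutoff that equals one for $\eta w\le1/2$ and zero for $\eta w\ge1$. Since $\Psi_\mu\in\mathcal S$, this changes the state and the residual by less than any power of $\eta$. The cut-off state is supported where all $r_{ij}\ge\eta^{1/3}$, which is $(g/\Gamma)^{1/3}$ in physical units. It thus never meets the unspecified short-range dynamics.

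Use its normalized initial value as the exact initial state. The exact evolution is a contraction, so the two solutions differ by $O(\eta^{l+1})$ for $t\le\tau/\eta^2$. The approximate solution keeps its norm to this accuracy, because $K$ is symmetric on its support. This bounds the absorption. All moments of its kinetic energy are bounded in the unit $\eta^2\Gamma$. By Markov's inequality, its weight above $\eta\Gamma$ is smaller than any power of $\eta$. This proves Result 1.

### D. Ground states at weak coupling

The maps $w_0$ and $w_2$ are bounded Fourier multipliers, so

$$\Big|\int\psi^\dagger\mathcal W[n']\psi\Big|\le C\|n\|_2\|n'\|_2.\tag{S2}$$

For small $\Lambda/G$, the quartic part of $\mathcal F$ is therefore nonnegative. Minimizing sequences are bounded in the energy space of the harmonic oscillator, which embeds compactly in $L^2\cap L^4$. Hence a minimizer exists.

Let $\mathcal F_0$ consist of the first two terms of Eq. (6), and let $f>0$ be its unique positive normalized scalar minimizer. It is axisymmetric and satisfies $\mathcal Lf=0$, with $\mathcal L=-\nabla^2+G(f^2-p)-\mu_0\ge0$. Integration by parts gives the Lassoued-Mironescu identity [16],

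$$\mathcal F_0[\psi]-\mathcal F_0[f]=\int f^2|\nabla(\psi/f)|^2+\frac G2\|n-f^2\|_2^2.\tag{S3}$$

Under the hypotheses of Result 2, the minimizer at $\Lambda=0$ is thus $(f,0,\dots,0)$, up to a phase. The second variation there is

$$\sum_j\langle\phi_j,(\mathcal L+\delta_j-\delta_0)\phi_j\rangle+2G\int f^2({\rm Re}\,\phi_0)^2.$$

It is coercive once the global phase is fixed, since $\mathcal L$ has discrete spectrum and kernel spanned by $f$.

As $\Lambda\to0$, compactness and convergence of the energies show that minimizers with $\langle f,\psi_0\rangle>0$ converge to $(f,0,\dots,0)$ in the energy space. The implicit function theorem then makes the minimizer unique and analytic in $\Lambda$. The transformation $\psi_j(\varphi)\to e^{2ij\alpha}\psi_j(\varphi+\alpha)$ preserves both $\mathcal F$ and the phase convention. Uniqueness therefore forces the angular dependence in Eq. (7).

The Euler-Lagrange equations are tridiagonal in $j$. They give $\psi_j=\Lambda^j\phi_j+O(\Lambda^{j+1})$, with $\phi_0=f$ and

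$$\phi_j=-b_{j-1}(\mathcal L+\delta_j-\delta_0)^{-1}\big(w_2[f^2]\,\phi_{j-1}\big).$$

The function

$$w_2[f^2]=\tfrac13(\partial_x-i\partial_y)^2\,(f^2*r^{-1})\tag{S4}$$

is real analytic by elliptic regularity, and its Fourier transform is not zero. It therefore vanishes only on a null set. By induction $\phi_j\ne0$ for every $j$, which proves Result 2.

### E. Ground states in the Thomas-Fermi limit

*The local field.* Inside the cloud, the classical formula for a stratified ellipsoid [17] gives

$$p_+*r^{-1}=\frac{15\gamma}{16}\int_0^\infty\Big(1-\frac{\rho^2}{1+s}-\frac{\gamma^2z^2}{1+\gamma^2s}\Big)^2\frac{ds}{(1+s)\sqrt{1+\gamma^2s}} .$$

Equation (8) follows from Eq. (S4) with $p_+$ in place of $f^2$, from $(\partial_x-i\partial_y)^2\rho^4=8(x-iy)^2$, and from $w_0[n]=\frac12\partial_z^2(n*r^{-1})+\frac{2\pi}3n$. Since $p_+$ is Lipschitz with compact support, $\mathsf H$ is bounded on $\mathbb R^3$. Denote its lowest eigenvalue by $e(\mathbf r)$.

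*The scalar profile.* With $p_-=p_+-p$, we have $\frac12n^2-pn=\frac12(n-p_+)^2+p_-n-\frac12p_+^2$. The normalized trial function proportional to $p_+/(p_++G^{-1/2})^{1/2}$ then gives

$$\int|\nabla f|^2+\frac G2\|f^2-p_+\|_2^2+G\int p_-f^2\le C\ln G .$$

Hence $\sigma\equiv\|f^2-p_+\|_2\le C(\ln G/G)^{1/2}$ and $\mu_0\le CG$. The maximum principle gives $f\le C$. Outside a fixed ball $\nabla^2f\ge f$, so $f\le Ce^{-r}$ uniformly in large $G$.

*Reduction to the local problem.* Let $y=\|n-f^2\|_2$. Both $n$ and $p_+$ have unit mass, and $p_+$ has bounded support, so $\|n-p_+\|_1\le C\|n-p_+\|_2$. Together with Eq. (S2), this yields

$$\int\psi^\dagger(\hat\delta'+\mathcal W[n])\psi=\int ep_++\int\psi^\dagger(\mathsf H-e)\psi+O(y+y^2+\sigma).\tag{S5}$$

*A trial state.* Levels of $\mathsf H$ may cross on the axis, so $\zeta$ must be smoothed. The polynomial matrix (8) defines $\mathbf a=(a_j)$ on the rectangle $0<\rho<1$, $|z|<1/\gamma$. Each $a_j$ is smooth, bounded, and semialgebraic. It therefore has a uniformly bounded number of monotone pieces on each coordinate line [18], and so $\nabla\mathbf a\in L^1(d\rho\,dz)$. Extend $\mathbf a$ to the plane by reflections.

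Since $\mathbf a$ is bounded and its difference quotients are uniformly integrable, $\|\mathbf a(\cdot+\mathbf h)-\mathbf a\|_2^2=o(|\mathbf h|)$ on each cell. Its mollification $\bar{\mathbf a}$ on a scale $s$ thus satisfies

$$\|\bar{\mathbf a}-\mathbf a\|_2^2=o(s),\qquad\|\nabla\bar{\mathbf a}\|_2^2=o(1/s).$$

Put $\vartheta=\min(1,\rho/s)$. The vector $\vartheta\bar{\mathbf a}+(1-\vartheta)(1,0,\dots,0)$ has nonnegative entries whose sum is at least one, so its length is bounded below. Normalize it and attach the phases of Eq. (9), to obtain a unit spinor $\zeta'$. Then

$$|\nabla\zeta'|^2\le C|\nabla\bar{\mathbf a}|^2+\frac{C}{\rho^2+s^2}.$$

Inside the cloud, $\zeta'^\dagger(\mathsf H-e)\zeta'\le C|\zeta'-\zeta|^2$. Outside it, $f^2$ has mass $O(\sigma)$. With $s=\Lambda^{-1/2}$ we obtain

$$\int f^2\big[|\nabla\zeta'|^2+\Lambda\zeta'^\dagger(\mathsf H-e)\zeta'\big]\le o(\sqrt\Lambda)+C\Lambda\sigma .$$

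*The main estimate.* Compare a ground state $\psi$ with $f\zeta'$, using Eqs. (S3) and (S5). For small $\Lambda/G$ we have $C\Lambda(y+y^2)\le Gy^2/4+C'\Lambda^2/G$. Therefore

$$
\begin{gathered}
\int f^2|\nabla(\psi/f)|^2+\frac G4y^2+\Lambda\int\psi^\dagger(\mathsf H-e)\psi\le\Theta,\\
\Theta=1+o(\sqrt\Lambda)+C\Lambda^2/G+C\Lambda\sigma .
\end{gathered}\tag{S6}
$$

If $\Lambda/G\to0$, then $\Theta/\Lambda\to0$. If $\Lambda/G^{2/3}\to0$, then even $\Theta/\sqrt\Lambda\to0$.

*Convergence of the texture.* Fix a compact axisymmetric set $\mathcal K\subset\{p>0,\ \rho>0\}$. On $\mathcal K$, the function $p$, the gap of $\mathsf H$, and all $a_j$ have positive lower bounds. Define

$$\mathcal D(\mathbf r)=\min_\alpha\big|\psi-e^{i\alpha}\sqrt p\,\zeta\big|,$$

and let $\psi_\perp$ be the part of $\psi$ orthogonal to $\zeta$. Since $\mathcal D\le|n-p|/\sqrt p+2|\psi_\perp|$, Eq. (S6) gives

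$$\int_{\mathcal K}\mathcal D^2\le C\Theta/\Lambda\to0 .$$

Thus $\psi\psi^\dagger\to p\,\zeta\zeta^\dagger$ in $L^1(\mathcal K)$. We also have $n\to p_+$ in $L^1$, and $\mathcal K$ can be chosen to carry almost all the mass of $p_+$. The first part of Result 3 follows.

*Winding numbers.* Because $f$ is axisymmetric, Eq. (S6) implies $\int_{\mathcal K}|\partial_\varphi\psi|^2\le C\Theta$. Also, $|\partial_\varphi\mathcal D|\le|\partial_\varphi\psi|+C$. The one-dimensional Sobolev inequality on each circle then gives

$$\int_{\mathcal K}\max_\varphi\mathcal D^2\le C\big(\|\mathcal D\|_2^2+\|\mathcal D\|_2\|\partial_\varphi\mathcal D\|_2\big)\le C\Theta/\sqrt\Lambda\to0,$$

with norms taken over $\mathcal K$.

Apart from a set of circles of vanishing volume, we therefore have $\mathcal D<\frac12\sqrt p\,\min_ja_j$ all the way around. On such a circle no $\psi_j$ vanishes, and the phase of $\psi_j/\psi_0$ stays within $\pi/3$ of the phase of $\zeta_j/\zeta_0$. The two ratios thus have the same winding number, $-2j$. Letting $\mathcal K$ exhaust the cloud completes the proof of Result 3.
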